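\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\matr}{\mathcal{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vect}[1]{{\underline{#1}}}
\newcommand{\eqdef}{\stackrel{\triangle}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Defect tolerance: a short proof of the fundamental limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the number of spares and wires needed to protect a
collection of physical objects against $t$ failures. Tang, Wang, Polyanskiy
and Wornell determined the optimal trade-off as $t\to\infty$ by symmetrizing
an arbitrary design and then analyzing the limit of a family of hypergeometric
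optimization problems. We give a short, self-contained proof of their theorem
for every alphabet size. For the converse, we label the objects independently
at random and count the wires whose ends agree. For achievability, we choose
the neighbors of a spare by sampling with replacement. Both experiments
produce exactly the multinomial law that appears in the answer, so no
intermediate optimization problem is needed.
\end{abstract}

\begin{IEEEkeywords}
Defect tolerance, bipartite graphs, coloring, double counting, probabilistic
method
\end{IEEEkeywords}

\section{Introduction}

A lost bit can be recomputed from a parity check, but a broken circuit element
has to be exchanged for a spare of the same kind. Giving each element its own
spares uses few wires and many spares. Connecting all elements to a common
pool does the opposite. Tang, Wang, Polyanskiy and Wornell~\cite{TWPW} modeled
the choices in between by bipartite graphs and found the exact trade-off when
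the number of defects is large. Our objective is to prove their
characterization by a direct argument.

\subsection{Relation to prior work}

The model, the theorem and the functional $F$ in which it is stated are all
due to~\cite{TWPW}; see also Tang's thesis~\cite{Tang}. For two labels the
model is equivalent to a hypergraph coloring notion of Alon and
Feige~\cite{AF}, as noted in~\cite{TWPW}.

The only proof known to us is the one in~\cite{TWPW}. In the numbering of the
arXiv version, it proceeds as follows.
\begin{enumerate}
\item A design with $k$ primary nodes is merged with all its $k!$ permuted
copies, and the result is identified as a \emph{subset design}
(Propositions~5 and~15).
\item The performance of subset designs is bounded by two hypergeometric
functionals $F_{k,n}$ and $F_k$ (Proposition~14).
\item These are shown to converge to $F$, using a total variation estimate and
uniform continuity (Proposition~13, Lemma~21 and Proposition~22).
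\item The inequality $F_k\le F$ is obtained by doubling $k$, symmetrizing
again and passing to the limit (Lemma~23).
\end{enumerate}
Our converse is a single edge count and uses none of these steps. Our
achievability proof replaces steps 2 and 3 by the inequality
$\one\{N\ge1\}\ge N-\binom N2$ and one rounding. No result of~\cite{TWPW} is
assumed.

We do retain two ideas from~\cite{TWPW}: the good designs are subset designs,
and a randomized labeling rule can be carried out by splitting many copies of
a spare among the labels. The remaining tools are standard. Passing to a
uniformly random index is the usual device in information-theoretic
converses~\cite{CT}, and the inequality above is Bonferroni's. The loss it
causes is a version of the birthday bound for sampling with
replacement~\cite{Freedman}, which also underlies Lemma~21 of~\cite{TWPW}.

\subsection{Problem formulation}

There are $k$ objects and $m$ spares, and the wires between them are laid
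first. An adversary then gives each object one of $q$ labels. Having seen
these, we label the spares, and each object must end up wired to $t$ spares
that carry its label. The costs are the numbers of spares and wires, each
divided by $kt$.

Section~\ref{sec:setup} gives the definitions and states the theorem.
Section~\ref{sec:limit} proves it and then treats fixed $k$.
Section~\ref{sec:disc} contains closing comments.

We write $[n]=\{1,\ldots,n\}$, use $\one\{\cdot\}$ for indicators, and
underline vectors. The alphabet is $[q]$, with $q$ fixed throughout.

\section{Problem setup and main result}\label{sec:setup}

\subsection{Defect-tolerance model}

\begin{definition}[\cite{TWPW}]
Let $k,t\ge1$. Consider a simple bipartite graph with $k$ \emph{primary}
nodes, $m$ \emph{redundant} nodes and $E$ edges. It is a
\emph{$(k,m,t,E)_q$-design} if every labeling $x\in[q]^k$ of the primary nodes
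admits a labeling of the redundant nodes under which each primary node $u$ has
at least $t$ neighbors labeled $x_u$.
\end{definition}

The \emph{wiring complexity} of a design is $E/(kt)$ and its \emph{redundancy}
is $m/(kt)$. The region of interest is
\begin{equation}\label{eq:Rinf}
\matr_\infty\eqdef\mathrm{closure}\left\{\left(\frac{E}{kt},\frac{m}{kt}\right):
\exists\,(k,m,t,E)_q\text{-design}\right\},
\end{equation}
where $k,m,t,E$ all vary. Fixing $t$ in \eqref{eq:Rinf} defines $\matr_t$, and
fixing $k$ defines $\matr_\infty^k$.

\subsection{Main result}

Let $P_S$ be a finitely supported distribution on the positive integers, and
let $P_X$ be a distribution on $[q]$. Draw $S\sim P_S$, and then draw $S$
independent labels from $P_X$. Let $\vect L=(L_1,\ldots,L_q)$ be their
\emph{type}: $L_j$ is the number of labels equal to $j$. Thus
$\vect L\sim\mathrm{Mult}(S,P_X)$ given $S$. Finally, draw $Y\in[q]$ from a
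conditional distribution $P_{Y|\vect L}$. Define
\begin{equation}\label{eq:F}
F(P_S)\eqdef\min_{P_X}\,\max_{P_{Y|\vect L}}\,\min_{j:P_X(j)>0}
\frac{\EE[L_j\one\{Y=j\}]}{P_X(j)}\,.
\end{equation}
The maximum is attained because there are finitely many types. The outer
minimum is used only as an infimum. (The Appendix checks that it is attained,
and that omitting labels of probability zero agrees with~\cite{TWPW}.) Taking
$Y$ uniform and independent of $\vect L$ gives
\begin{equation}\label{eq:Fpos}
F(P_S)\ge \EE[S]/q>0\,.
\end{equation}

\begin{theorem}[{\cite[Theorem~12]{TWPW}}]\label{thm:main}
The region $\matr_\infty$ is the closure of the set of pairs
$(\varepsilon,\rho)$ such that, for some finitely supported $P_S$,
\begin{equation}\label{eq:main}
\varepsilon\ge\frac{\EE[S]}{F(P_S)}\,,\qquad \rho\ge\frac{1}{F(P_S)}\,.
\end{equation}
\end{theorem}

The case $q=2$ is Theorem~4 of~\cite{TWPW}.

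\begin{remark}
In~\cite{TWPW}, \eqref{eq:main} is printed with equalities, and the fact that
either cost can be increased is recorded separately (Proposition~2 there).
The statement has to be read with these larger pairs included, which is also
what the proof there establishes. Indeed, equality in \eqref{eq:main} forces
$\varepsilon\le q$ by \eqref{eq:Fpos}, whereas a star with $q+1$ redundant
leaves is a design with $t=1$ and $\varepsilon=q+1$.
\end{remark}

\section{Fundamental limit for $t\to\infty$}\label{sec:limit}

In both halves of the proof, $\vect L$ describes the labels seen by a random
redundant node and $Y$ is the label of that node. For achievability, the
primary labels are fixed and the neighbors are independent. For the converse,
the graph is fixed and the primary labels are independent.

\subsection{Achievability}

We first describe one random redundant node, with neighborhood $A$, that
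serves every primary node with good probability.

\begin{proposition}[Sampling]\label{prop:sample}
Fix $P_S$ and $k$. Draw $S\sim P_S$, then draw $U_1,\ldots,U_S$ independently
and uniformly from $[k]$, and let $A=\{U_1,\ldots,U_S\}$. Put
\begin{equation}\label{eq:f}
f=F(P_S)-\frac1k\,\EE\binom S2\,.
\end{equation}
For every $x\in[q]^k$ there is a random label $Y$, jointly distributed with
$A$, such that
\begin{equation}\label{eq:serve}
\PP[u\in A,\ Y=x_u]\ge f/k\qquad\text{for all }u\in[k]\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $P_X$ be the empirical distribution of $x$. The labels
$x_{U_1},\ldots,x_{U_S}$ are independent draws from $P_X$. Let $\vect L$ be
their type, and draw $Y$ from $\vect L$ using a rule $P_{Y|\vect L}$ that
attains the maximum in \eqref{eq:F} for this $P_X$.

Let $N_u$ be the number of indices $i$ with $U_i=u$, and let $j=x_u$.
Exchanging two nodes labeled $j$ preserves the law of the sample and leaves
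$\vect L$ unchanged. Hence $\EE[N_u\one\{Y=j\}]$ is the same for all $kP_X(j)$
such nodes. Their counts $N_u$ add up to $L_j$, so
\begin{equation}\label{eq:share}
\EE[N_u\one\{Y=j\}]=\frac{\EE[L_j\one\{Y=j\}]}{kP_X(j)}\ge\frac{F(P_S)}{k}\,.
\end{equation}
Since $\one\{N\ge1\}\ge N-\binom N2$ for every integer $N\ge0$,
\[
\PP[u\in A,\ Y=j]\ge\EE[N_u\one\{Y=j\}]-\EE\binom{N_u}{2}\,.
\]
Any two draws both equal $u$ with probability $k^{-2}$, so
$\EE\binom{N_u}{2}=k^{-2}\,\EE\binom S2$. This gives \eqref{eq:serve}.
\end{proof}

To obtain a graph, we scale up the probabilities and round them.

\begin{proposition}[Rounding]\label{prop:round}
Let $A$ be a random nonempty subset of $[k]$ and let $f>0$. Suppose that for
every $x\in[q]^k$ some $Y$ satisfies \eqref{eq:serve}. Then for every $t\ge1$
there is a $(k,m,t,E)_q$-design with
\begin{equation}\label{eq:cost}
\frac{m}{kt}\le\frac1f+\frac{q2^k}{kt}\,,\qquad
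\frac{E}{kt}\le\frac{\EE|A|}{f}+\frac{q2^k}{t}\,.
\end{equation}
\end{proposition}

\begin{proof}
Put $n=kt/f$. For each nonempty $a\subseteq[k]$, create
$\lfloor n\PP[A=a]\rfloor+q$ redundant nodes with neighborhood $a$. This graph
does not depend on $x$, and it satisfies \eqref{eq:cost}.

Given $x$, take the corresponding $Y$. For each $a$ and $j$, give the label
$j$ to $\lceil n\PP[A=a,Y=j]\rceil$ of the nodes with neighborhood $a$. There
are enough nodes, because
$\sum_{j=1}^q\lceil z_j\rceil\le\lfloor\sum_{j=1}^q z_j\rfloor+q$ for real
$z_j$. Label any remaining nodes arbitrarily. The number of neighbors of $u$
labeled $x_u$ is then at least
\[
\sum_{a\ni u}n\,\PP[A=a,\ Y=x_u]\ge nf/k=t\,.\qedhere
\]
\end{proof}

\subsection{Converse and proof of Theorem~\ref{thm:main}}

\begin{proposition}[Counting]\label{prop:count}
Consider a $(k,m,t,E)_q$-design with no isolated redundant node, and let $P_S$
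be the degree distribution of its redundant nodes. Then $F(P_S)\ge kt/m$.
\end{proposition}

\begin{proof}
For each primary labeling, fix a redundant labeling as in the definition of a
design. Given any $P_X$, label the primary nodes independently according to
$P_X$, and label the redundant nodes accordingly. Independently pick a uniform
redundant node. Let $S$ be its degree, $\vect L$ the type of its neighbors'
labels, and $Y$ its own label.

Then $S\sim P_S$, and $\vect L\sim\mathrm{Mult}(S,P_X)$ given $S$. Since
$\vect L$ determines $S$, the triple $(S,\vect L,Y)$ has one of the laws
allowed in \eqref{eq:F}, with $P_{Y|\vect L}$ the conditional law of $Y$ given
$\vect L$.

Now count the edges with both ends labeled $j$. From the redundant side, their
expected number is $m\,\EE[L_j\one\{Y=j\}]$. From the primary side, every node
labeled $j$ lies on at least $t$ of them, and the expected number of such
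nodes is $kP_X(j)$. Therefore
\begin{equation}\label{eq:count}
m\,\EE[L_j\one\{Y=j\}]\ge kt\,P_X(j)\qquad\text{for all }j\in[q]\,.
\end{equation}
As $P_X$ was arbitrary, $F(P_S)\ge kt/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Achievability}: Since $\matr_\infty$ is closed, we may assume that both
inequalities in \eqref{eq:main} are strict. Fix $k$ so large that the number
$f$ in \eqref{eq:f} is positive and
\[
\varepsilon>\EE[S]/f\,,\qquad\rho>1/f\,,\qquad k\rho>\varepsilon\,.
\]
We have $|A|\le S$, so for all large $t$ Propositions~\ref{prop:sample}
and~\ref{prop:round} give a design with $m\le\rho kt$ and
$E\le\varepsilon kt$. Add redundant nodes until $m=\lfloor\rho kt\rfloor$, and
then add edges until $E=\lfloor\varepsilon kt\rfloor$. For large $t$ there is
room for these edges, because $k\rho>\varepsilon$. The graph remains a design,
and letting $t\to\infty$ shows that $(\varepsilon,\rho)\in\matr_\infty$.

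\emph{Converse}: Delete the isolated redundant nodes of a
$(k,m,t,E)_q$-design. Let $m'\le m$ nodes remain, with degree distribution
$P_S$, so that $E=m'\,\EE[S]$. By Proposition~\ref{prop:count},
$m'/(kt)\ge1/F(P_S)$. Hence $(E/(kt),m/(kt))$ satisfies \eqref{eq:main}, and
taking closures completes the proof.
\end{proof}

\subsection{Observations about Theorem~\ref{thm:main}}

\subsubsection{Subset designs}
For the set $A$ of Proposition~\ref{prop:sample}, $\PP[A=a]$ depends only on
$|a|$. So in the graph of Proposition~\ref{prop:round}, all sets of a given
size occur equally often as neighborhoods. These are the subset designs
of~\cite{TWPW}, and their asymptotic optimality follows from the proof above.

\subsubsection{The limit in $t$}
The construction works for every large $t$. Thus each point of $\matr_\infty$
is a limit of points of $\matr_t$ as $t\to\infty$ through all integers. In
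particular, $\matr_\infty$ agrees with the limit superior of the regions
$\matr_t$ considered in~\cite{TWPW}.

\subsection{Results for finite $k$}

The same argument gives the companion theorem for a fixed number of primary
nodes. For $P_S$ on $[k]$, define $F_k(P_S)$ by \eqref{eq:F} with two changes.
The values $kP_X(j)$ must be integers, and $\vect L$ is the type of $S$ draws
\emph{without} replacement from $k$ nodes, of which $kP_X(j)$ are labeled $j$.
The bound \eqref{eq:Fpos} holds for $F_k$ for the same reason as before.

\begin{theorem}[{cf.\ \cite[Theorem~17]{TWPW}}]\label{thm:finite}
The region $\matr_\infty^k$ is the closure of the set of pairs
$(\varepsilon,\rho)$ such that, for some $P_S$ on $[k]$,
\begin{equation}\label{eq:finite}
\frac{\EE[S]}{F_k(P_S)}\le\varepsilon\le k\rho\,,\qquad
\rho\ge\frac1{F_k(P_S)}\,.
\end{equation}
\end{theorem}

The constraint $\varepsilon\le k\rho$, which is not displayed in~\cite{TWPW},
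expresses $E\le km$.

\begin{proof}
\emph{Achievability}: Given $S\sim P_S$, let $A$ be a uniform $S$-subset of
$[k]$. Given $x$, let $\vect L$ be the type of the labels in $A$, and draw $Y$
by an optimal rule. The argument for \eqref{eq:share}, with
$N_u=\one\{u\in A\}$, gives \eqref{eq:serve} with $f=F_k(P_S)$. Apply
Proposition~\ref{prop:round} and add nodes and edges as before. This achieves
every pair that satisfies \eqref{eq:finite} strictly. Any pair satisfying
\eqref{eq:finite} is the limit of the strict pairs
$(\varepsilon+\delta,\rho+2\delta)$ as $\delta\downarrow0$.

\emph{Converse}: In Proposition~\ref{prop:count}, choose the primary labeling
uniformly among those with empirical distribution $P_X$. Then $\vect L$ has
the law required for $F_k$, and \eqref{eq:count} is unchanged. Conclude as in
Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Comparison with the original proof}

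A labeling with a prescribed composition, seen through a set of distinct
neighbors, has a hypergeometric type. This is the right description for fixed
$k$, and \cite{TWPW} reaches Theorem~\ref{thm:main} through it. One obtains a
multinomial type at once by making either the labels or the neighbors
independent. The first choice costs nothing in the converse. The second costs
only the collision term in \eqref{eq:f}, which is uniform over all labelings.
This is why the proof needs no continuity of $F$ and no rational approximation
of $P_S$ or $P_X$.

\subsection{Open problems}

Our converse uses only the average number of matching neighbors, and our
construction needs $t$ large to absorb the rounding in \eqref{eq:cost}.
Neither half determines $\matr_t$ for a given finite $t$. The questions on
these regions raised in~\cite{TWPW}, such as finding $\matr_3$ for $q=2$, are
not addressed here.

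\appendix[Labels of probability zero]

This appendix only reconciles conventions. Given $S$, let
$\vect M\sim\mathrm{Mult}(S-1,P_X)$, and let $\vect e_j$ be the $j$th unit
vector. If $P_X(j)>0$, writing $L_j$ as a sum of $S$ indicators gives
\[
\frac{\EE[L_j\one\{Y=j\}]}{P_X(j)}
=\EE\big[S\,P_{Y|\vect L}(j\,|\,\vect M+\vect e_j)\big]\eqdef h_j\,.
\]
The expression $h_j$ makes sense for every $P_X$, and it is the extension used
in the continuity argument of~\cite{TWPW}. Always $h_j\le\EE[S]$.

Suppose $P_X(j)=0$. The possible values of $\vect M+\vect e_j$ have $j$th
coordinate $1$, so they do not contribute to any $h_i$ with $i\ne j$.
Assigning the label $j$ to these types makes $h_j=\EE[S]$ and changes no other
$h_i$. Hence $\max_{P_{Y|\vect L}}\min_j h_j$ is the same whether or not such
labels $j$ are included. Each $h_j$ is a polynomial on a product of simplices,
so this maximum is continuous in $P_X$, and the outer minimum in \eqref{eq:F}
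is attained.

\end{document}
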